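# Proof of induced supersolidity in a normal and hardcore boson mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that a crystal formed by one species of lattice bosons can turn a second species, which has no offsite interaction, into a supersolid. We prove this for a mixture of normal and hardcore bosons with equal hopping amplitudes, and we treat two cases. First, in every dimension, strong repulsion among the normal atoms produces charge density wave order in both species, even though the hardcore atoms may be gapless. Second, on the cubic lattice, a dilute hardcore species also has a finite condensate fraction in the thermodynamic limit, for every strength $U^{ab}>0$ of the interspecies repulsion. Its density contrast tends to $U^{ab}/\sqrt{(U^{ab})^2+144t^2}$ at low density.

---

A supersolid (SS) breaks translation symmetry spontaneously and has off-diagonal long range order at the same time [1]. Signatures of such states have been seen in dipolar gases [2]. Extended Bose-Hubbard models, in which charge density wave (CDW) order competes with superfluidity, have been realized with magnetic atoms and with excitons [3].

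In a mixture the two orders can have different origins. Mishra, Pai and Das [4] studied a chain of normal and hardcore bosons in which only the former repel on neighbouring sites. At three pairs of densities their density matrix renormalization group calculations showed CDW order induced in the hardcore species, and at one of these pairs that species stayed gapless. Related phases have been predicted in other mixtures [5], most recently by tensor network calculations on the square lattice [6]. These results are numerical or approximate, and a chain cannot have a true condensate. On the rigorous side, reflection positivity gives condensation of hardcore bosons at half filling in an *imposed* staggered potential [7]. We know of no published proof for a crystal that forms spontaneously out of mobile atoms.

In this Letter we give such a proof for the Hamiltonian of Ref. [4],

$$
\begin{aligned}
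H={}&-\sum_{\langle xy\rangle}(a_x^\dagger a_y+b_x^\dagger b_y+\text{H.c.})+\frac{U^a}{2}\sum_x n_x^a(n_x^a-1)+V^a\sum_{\langle xy\rangle}n_x^an_y^a\\
&+W\sum_x n_x^an_x^b-\mu_aN_a-\mu_bN_b .
\end{aligned}\tag{1}
$$

Here $b$ is the hardcore species, $W\equiv U^{ab}>0$, and both hopping amplitudes are $t=1$. The normal atoms have a fixed but arbitrary maximum occupation $n_{\max}$, which was $4$ in Ref. [4]. For $d\ge2$ the lattice $\Lambda$ is a torus of large even side $L$. For $d=1$ it is an open chain of even length, with the $U^a$ and $\mu_a$ terms halved at the two ends. The large parameter is

$$
g=\frac1{2d}\min\{\mu_a,\ U^a-\mu_a,\ 2dV^a-\mu_a\}.
$$

Let $E$ be the lowest eigenvalue of $H$ over all particle numbers, and let $\Psi$ be a ground state with definite $N_a$ and $N_b$. By the Perron-Frobenius theorem, $\Psi$ is positive and unique in its sector. On the torus it is therefore translation invariant. We write $\rho=N_b/|\Lambda|$.

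To identify the phases, put $s_x=(-1)^x[2\min(n_x^a,1)-1]$. This equals $+1$ everywhere in one checkerboard and $-1$ everywhere in the other. Let $\sigma$ be the sign of $\sum_xs_x$ (taken as $+1$ if the sum vanishes), and let $m^\alpha=|\Lambda|^{-1}\sum_x(-1)^xn^\alpha_x$. The order parameters are

$$
O^a=\langle\sigma m^a\rangle,\qquad O^b=-\langle\sigma m^b\rangle,\qquad \rho_0=\frac1{|\Lambda|^2}\sum_{x,y}\langle b_x^\dagger b_y\rangle .
$$

Since $\langle(m^\alpha)^2\rangle\ge(O^\alpha)^2$, a positive lower bound on $O^\alpha$ that is uniform in $L$ means CDW order. The same for $\rho_0$ means Bose-Einstein condensation.

We use two tools. First, any quantum operation $\Phi$, acting on observables, satisfies $\Phi(H)\ge E$. Hence

$$
H-E\ \ge\ H-\Phi(H).\tag{2}
$$

Second, $\Psi$ defines a stationary measure $\mathbb P$ on imaginary time world lines, under which the configuration at any one time has law $\Psi^2$. Let $X$ be the time integral of a diagonal potential $v_s$, plus an amount $j_s$ for each jump. The Feynman-Kac formula, with the propagator bounded by its norm, gives

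$$
\mathbb E\,e^X\le\exp\int\lambda_s\,ds.\tag{3}
$$

Here $\lambda_s$ is the largest eigenvalue of the symmetric part of $v_s+T_s-(H-E)$, and $T_s$ is the hopping operator with its positive matrix elements multiplied by $e^{j_s}-1$. Distances are taken in the maximum norm, and $c,C$ denote positive constants independent of $L$ and $g$.

Quantum Peierls arguments go back to Ref. [8], and one for gapless Ising magnets appears in Ref. [9]. The obstacle here is that the $b$ atoms adapt to the crystal, so reversing a domain of $a$ atoms alone costs an energy proportional to its volume. We translate both species together, which is a quantum form of Dobrushin's device [10].

For condensation we follow the strategy of OpenAI's recent proof for the homogeneous dilute hard-sphere gas [11]. From that work come the resampling of world lines along a random route, the detours around bad blocks, and the cancellation of normalizers in a second moment. It builds in turn on Refs. [12,13]. We supply the control of the crystal, the energy inequalities in its presence, and the estimates for lattice paths. No theorem of Ref. [11] is assumed.

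## Any dimension, any $\mu_b$ :-

**Theorem 1.** *Fix $d\ge1$, $n_{\max}$ and $\mu_b$. There is a function $\epsilon(g)$, independent of $L$ and $W$ and tending to zero as $g\to\infty$, such that $\langle s_xs_y\rangle\ge1-\epsilon$ for all $x,y$, and*

$$
O^a\ge\tfrac12-\epsilon,\qquad O^b\ge c\min(W,1)\,\rho^2(1-\rho)^2-\epsilon\,(1+W^{-1}).
$$

Call a bond *sound* if its $a$ occupations are $(1,0)$ or $(0,1)$, and *defective* otherwise. Share the onsite $a$ terms equally among the bonds. Up to a constant, the diagonal energy of the $a$ atoms is then a sum of bond energies. These vanish on sound bonds and are at least $g$ on defective ones. Let $\mathcal D_\Gamma$ count the defective bonds in a set $\Gamma$.

**Lemma 1.** *For large $g$ and every $\Gamma$, $\;H-E\ge\frac g2\mathcal D_\Gamma-C|\Gamma|$.*

*Proof.* Let $d\ge2$. Group the defective bonds into contours, linking two bonds when their distance is at most $10$. Call a bond a wall if $s_x\ne s_y$. Every wall is defective. Let $\mathcal C$ be the union of the contours that contain a bond of $\Gamma$.

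Each plaquette contains an even number of walls of $\mathcal C$. These walls therefore form the boundary of a set of sites $R$, unless they cross one of the $d$ coordinate circles through the origin an odd number of times. In that case they cross all parallel circles, so $|\mathcal C|\ge L$. We then add to $\mathcal C$ every contour that contains a bond of those $d$ circles. The walls of the enlarged set do bound a set $R$.

Measure $\mathcal C$ together with the $a$ occupations within distance $3$ of it, and let $P$ run over the projectors on the outcomes. Only $a$ hops near $\Gamma\cup\mathcal C$, or in the second case near the circles, can change the outcome. From any configuration there are at most $C(|\Gamma|+|\mathcal C|)$ such hops. Bounding the off-diagonal elements by their row sums gives

$$
H-\sum_PPHP\ge-C\sum_P(|\Gamma|+|\mathcal C|)P .
$$

Given the outcome, act as follows.

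- Each site within distance $1$ of $\mathcal C$ is emptied of $b$ atoms. It receives the $a$ occupation, $0$ or $1$, that reverses $s_x$ if $x\in R$ and preserves $s_x$ if $x\notin R$.
- Every other site $x\in R$ receives the entire content of $x-e_1$, which also lies in $R$.
- The remaining sites are untouched, and unused contents are discarded.

A unit translation reverses $s$, so all new bonds near $\mathcal C$ are sound. Apart from $C|\mathcal C|$ terms, the operation only permutes the terms of $H$. Among the exceptions, the lost bond energies total at least $g|\mathcal C|$. The lost $W$ terms are nonnegative and the new ones vanish. All other exceptional terms are bounded. Thus (2) gives $H-E\ge\sum_P[(g-C)|\mathcal C|-C|\Gamma|]P$, and $|\mathcal C|\ge\mathcal D_\Gamma$.

For $d=1$, measure the $a$ occupations at the ends of the bonds of $\Gamma$, and lower any multiple occupation there to one. This raises no bond energy. Into each bond of $\Gamma$ that is still defective, insert a site with no $b$ atom and with the $a$ occupation that makes both new bonds sound. Then cut the chain back to length $L$. The diagonal $a$ energy falls by at least $g\mathcal D_\Gamma$, the $W$ terms do not rise, and at most $C|\Gamma|$ bounded terms change. ∎

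The $a$ hopping operator $T_e$ on a bond $e$ has no matrix element between two configurations in which all bonds touching $e$ are sound. If $\mathcal D_e$ counts the defective ones among these bonds, then

$$
\pm T_e\le C(\lambda\mathcal D_e+\lambda^{-1})\qquad(\lambda\ge1).\tag{4}
$$

*Proof of Theorem 1.* A *cell* is a bond times a closed unit time interval with integer ends. Call it defective if the bond is defective throughout, or if an $a$ atom jumps to or from one of its ends. Given a finite set $S$ of cells, apply (3) with potential $g/8$ for each defective bond in $S$, and with $j=\frac12\log g$ for each $a$ jump touching $S$. By (4) with $\lambda=c\sqrt g$ and Lemma 1, $\int\lambda_s\,ds\le C|S|$. If all cells of $S$ are defective, then $X\ge c|S|\log g$. Therefore

$$
\mathbb P(\text{all cells of }S\text{ are defective})\le(Cg^{-c})^{|S|}.\tag{5}
$$

Suppose $s_x\ne s_y$ at time zero. Then for some $n$ there is a connected set of $n$ defective cells, with diagonal contacts allowed, within distance $Cn$ of $x$ or $y$. For $d\ge2$ it is a contour at time zero that either surrounds one of the two points or has size at least $cL$. For $d=1$ it is a contour separating them in the space-time strip. There are at most $C^n$ such sets, so (5) gives $\langle s_xs_y\rangle\ge1-\epsilon$.

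Enlarging $\epsilon$ as needed, we conclude that the mean fraction of sites with $s_x\ne\sigma$ or $n^a_x>1$ is at most $\epsilon$. Hence $O^a\ge\frac12-\epsilon$. By (4) and (5), also $|\langle T_e\rangle|\le\epsilon$.

Let $e(W)$ be the ground state energy per site of $N_b$ hardcore bosons with potential $W$ on one sublattice. Compare $\Psi$ with a perfect checkerboard times that ground state. The $b$ kinetic energy per site in $\Psi$ is at least $e(0)$, so

$$
\frac\rho2-\frac{O^b}2-\epsilon\ \le\ \frac1{|\Lambda|}\sum_x\langle n_x^an_x^b\rangle\ \le\ \frac{e(W)-e(0)+\epsilon}{W}.\tag{6}
$$

It remains to bound $e(W)$. The uniform superposition of configurations shows that $e(0)\le-c\rho(1-\rho)$. Split the bonds into $2d$ matchings. In the ground state at $W=0$, one matching carries at least a fraction $1/2d$ of the kinetic energy. Rotate that state by $\exp[\theta\sum(b_x^\dagger b_y-\text{H.c.})]$, summed over this matching with $x$ even.

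The kinetic energy per site rises by at most $C\theta^2$, because the state is an eigenstate. The mean of $m^b$ vanishes at $\theta=0$ by symmetry. Its first derivative there has magnitude at least $c\rho(1-\rho)$, and its second derivative is bounded. Optimizing $\theta$ for $W\le1$ gives

$$
e(W)-e(0)\le \tfrac12W\rho-cW^2\rho^2(1-\rho)^2 .
$$

Since $e$ is concave, $[e(W)-e(0)]/W$ is nonincreasing, which covers $W>1$. Insert these bounds in (6). ∎

The physical picture is that a wrong domain can be removed by sliding it one lattice spacing, with its cloud of $b$ atoms attached. Only its surface is disturbed, so the low energy excitations of the $b$ atoms play no role.

## Three dimensions, dilute hardcore species :-

Define $\kappa>1$ by $6(\kappa-\kappa^{-1})=W$. The bottom of the $b$ band in a perfect checkerboard lies at $-6/\kappa$, and we write $\mu_b=\mu-6/\kappa$.

**Theorem 2.** *Let $d=3$ and $W>0$. There are $\mu_0,c,C>0$, depending only on $W$ and $n_{\max}$, with the following property. For each $0<\mu<\mu_0$ there is $g_0$ such that, for $g\ge g_0$ and all sufficiently large even $L$,*

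$$
c\mu\le\rho\le C\mu,\qquad \left|\frac{O^b}{\rho}-\frac{W}{\sqrt{W^2+144}}\right|\le C\sqrt\mu,\qquad \rho_0\ge c\rho .
$$

Divide space into cubic blocks $B$ of side $\ell$, and let $jB$ be the concentric cube of side $j\ell$. The scales are

$$
\ell=\lceil\Omega/\sqrt\mu\,\rceil,\qquad M=\mu\ell^3\asymp\ell,\qquad T=\tau\ell^2,\qquad k=\ell^{1/40},\qquad r=\ell^{1/32}.
$$

The parameters are fixed in this order: $\Omega$ large, $\tau$ small, an even integer $K$ large, $\mu$ small, $g$ large, $L$ large. Constants may now depend on $W$ and, once it is fixed, on $\Omega$. Dependence on $\tau$ is shown by a subscript, and $o(1)$ refers to $\ell\to\infty$. From here on $n_x=n_x^b$, and $N_Q$ is the number of $b$ atoms in $Q$.

### Energy inequalities :-

Let $\psi_x=\kappa^{-1/2}$ if $n_x^a\ge1$ and $\psi_x=\kappa^{1/2}$ otherwise. For $e=\langle xy\rangle$ put

$$
h_e=\psi_x\psi_y\Big(\frac{b_x}{\psi_x}-\frac{b_y}{\psi_y}\Big)^\dagger\Big(\frac{b_x}{\psi_x}-\frac{b_y}{\psi_y}\Big).
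$$

Then $H=H_a+\sum_eh_e+\sum_x(w_x-\mu)n_x$. Here $H_a$ involves only $a$ atoms. The potential $w_x=Wn^a_x+6/\kappa-\sum_{y\sim x}\psi_y/\psi_x$ is bounded, and it vanishes when all bonds at $x$ are sound.

Let $h_Q$ be the sum of $h_e$ inside a cube $Q$ of side $s$. For every $a$ configuration and every $q\ge0$,

$$
h_Q\ge cs^{-3}N_Q\,\mathbf 1[N_Q\ge2],\qquad \sum_{x\in Q}q_xn_x\le C\|q\|_{3/2}\,(h_Q+s^{-2}N_Q).\tag{7}
$$

Indeed, in each particle coordinate $h_Q$ is comparable to the Neumann Dirichlet form of $f/\psi$, where the wave function $f$ vanishes at coincident points. The first bound holds because the effective resistance between any two sites of a three dimensional cube is bounded. The second is Hölder's inequality combined with the Sobolev inequality $\|f\|_6^2\le C(\|\nabla f\|_2^2+s^{-2}\|f\|_2^2)$.

For a set $A$ of blocks, let $\varphi(x)$ be the sum of $\prod_{j=1}^3\operatorname{sech}[(x_j-c_j)/\ell]$ over their centres $c$ and all periodic images. Then $\varphi\le C$, $\sum\varphi\le C\ell^3|A|$, and $\varphi\ge c$ on each $7B$ with $B\in A$. Moreover $|\nabla\varphi|\le C\varphi/\ell$ and $|\Delta\varphi|\le C\varphi/\ell^2$. Write $N_\varphi$, $h_\varphi$ and $\mathcal D_\varphi$ for sums weighted by $\varphi$.

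**Lemma 2.** *With $B'$ the central third of $B$,*

$$
h_\varphi+\mu N_\varphi\le C(H-E)+C\mu M|A|,\tag{8}
$$

$$
H-E\ge c\mu M|A|-C\mu\sum_{B\in A}N_{B'}.\tag{9}
$$

*Proof.* Integrating Lemma 1 over the level sets of $\varphi$ gives $\mathcal D_\varphi\le Cg^{-1}(H-E+\ell^3|A|)$. Errors of size $C\mathcal D_\varphi$ are therefore absorbed when $g$ is large.

For (8), let $\Phi$ be the loss of $b$ atoms with survival amplitude $\chi_x=1-c\varphi_x$. It maps $b_x^\dagger b_y$ to $\chi_x\chi_yb_x^\dagger b_y$, so

$$
H-\Phi(H)=\sum_e(1-\chi_x\chi_y)h_e+\sum_xn_x\Big[\chi_x\sum_{y\sim x}\frac{\psi_y}{\psi_x}(\chi_y-\chi_x)+(w_x-\mu)(1-\chi_x^2)\Big].
$$

Away from defects, the inner sum is a bounded multiple of $\Delta\chi$. The right side is therefore at least $ch_\varphi-C\mu N_\varphi-C\mathcal D_\varphi$. Averaging the first bound in (7) over translates of a cube of side $s\le\ell$ gives $h_\varphi\ge cs^{-3}N_\varphi-Cs^{-6}\ell^3|A|$. Taking $s^3$ to be a small multiple of $1/\mu$ proves (8).

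For (9), let $\theta(x)$ be a sum of bumps of height $\sqrt{\vartheta\mu}$ and slope at most $C\sqrt{\vartheta\mu}/\ell$, one inside each $B'$. Put $\theta_x=\psi_x\theta(x)$. Conjugate $H$ by $\exp\sum_x\theta_x(b_x^\dagger-b_x)$ and average over the global phase of $b$. Then $n_x$ becomes $n_x+(1-2n_x)\sin^2\theta_x$, and the $b$ hopping term $b_x^\dagger b_y+\text{H.c.}$ becomes

$$
\tfrac12\sin2\theta_x\sin2\theta_y\,(1-2n_x)(1-2n_y)+[1+O(\theta_x^2+\theta_y^2)](b_x^\dagger b_y+\text{H.c.}).
$$

Consequently

$$
\Phi(h_e)-h_e\le C[\theta(x)-\theta(y)]^2+C(\theta_x^4+\theta_y^4)+C(\theta_x^2+\theta_y^2)(n_x+n_y).
$$

The rotation also changes the $a$ hopping. However, (4) holds for $\Phi(T_e)$ as well as for $T_e$. With $\lambda=\sqrt g$, this change costs at most $Cg^{-1/2}(H-E+\ell^3|A|)$. Up to absorbed errors,

$$
H-E\ge\vartheta\,(c\mu^2\ell^3-C\mu\ell-C\vartheta\mu^2\ell^3)|A|-C\mu\sum_{B\in A} N_{B'}.
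$$

Choose $\vartheta$ small and $\Omega$ large. ∎

The first two claims of Theorem 2 follow at once. Take a single block in (8) and (9) and use translation invariance. This gives $c\mu\le\rho\le C\mu$ and $\langle h_e\rangle\le C\mu^2$.

Let $P$ project on $e$ being sound with its $a$ atom at $x$. Then $\|(\kappa^{1/2}b_x-\kappa^{-1/2}b_y)P\Psi\|\le C\mu$, so $\kappa\langle Pn_x\rangle-\kappa^{-1}\langle Pn_y\rangle=O(\mu^{3/2})$. Sum over bonds and take $g$ so large that $\epsilon\le\mu^2$. The $b$ densities on empty and occupied sites are then in the ratio $\kappa^2+O(\sqrt\mu)$. Hence $O^b/\rho=(\kappa^2-1)/(\kappa^2+1)+O(\sqrt\mu)$, which is the stated contrast.

### Resampling a world line :-

Consider the world lines on $[-T,T]$ and label the $b$ atoms uniformly at random. Condition on the $a$ paths and on the endpoints $u_i,v_i$ of the $b$ paths. The $b$ paths are then independent with weights $\exp[-\int(Wn^a+6/\kappa)\,ds]$, except that they are conditioned never to collide.

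First suppose that the $a$ atoms form a motionless checkerboard on $\mathbb Z^3$. Let $p_S(u,v)$ be the total weight of paths from $u$ to $v$ in time $S\in\{T,2T\}$, where $|u-v|\le3\ell$. Call the normalized measure the *bridge*. Let $q_s(x)$ be its probability of being at $x$ at time $s$, plus its rate of jumping onto $x$.

**Lemma 3.** *We have $c_\tau\ell^{-3}\le p_S\le C_\tau\ell^{-3}$, $\|q_s\|_1\le C$ and $\|q_s\|_\infty\le C\min(s,S-s)^{-3/2}$. Except with probability $\delta_\tau=Ce^{-c/\tau}+o(1)$, the bridge stays within $\ell/2$ of the segment $uv$ and makes at most $r/2$ jumps in each interval of length $k$.*

*Proof.* For $\lambda\in\mathbb R^3$ put $z_\lambda=\sum_ee^{\lambda\cdot e}$, summed over the six unit vectors. Define positive rates by $R_1-R_0=W$ and $R_0R_1=z_\lambda^2$. Consider the walk that leaves occupied sites at rate $R_1$ and empty sites at rate $R_0$, stepping by $e$ with probability $e^{\lambda\cdot e}/z_\lambda$. The two kinds of site alternate. So its path density differs from our weight by a factor depending only on $u,v,S$, and it has the same bridges.

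Its steps are independent and its waiting times form an alternating renewal process. The local limit theorem and the usual exponential tail bounds therefore hold uniformly for small $\lambda$. At $\lambda=0$ they give the bounds on $p_S$.

Now choose $\lambda=O(1/\tau\ell)$ so that the velocity is $(v-u)/S$. All transition probabilities are at most $Cs^{-3/2}$, and that from $u$ to $v$ in time $S$ is at least $cS^{-3/2}$. By the Markov property, the first half of the bridge has density at most $C$ relative to this walk. The claims on that half follow from the same claims for the walk. Time reversal treats the second half. ∎

We return to the full system and make the following definitions.

- A block $B$ is *calm* if, throughout $[-T,T]$, the $a$ atoms within distance $\ell^3$ of it form a motionless checkerboard. Paths from $3B$ that leave this region have total weight at most $\sum_{m\ge\ell^3/2}(12T)^m/m!=o(\ell^{-3})$. Lemma 3 therefore applies in calm blocks.
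- The *candidates* of $B$ are the atoms with $u_i\in B$ and $v_i\in3B$. The $K$ candidates with lowest labels are *selected* (all of them, if there are fewer).
- A path of a candidate is *admissible* if it stays in $5B$ and makes at most $r$ jumps in each interval of length $k$.
- A candidate is *isolated* from a family $\mathcal F$ of $b$ paths if two conditions hold at each end. At the start, all other atoms have $|u_j-u_i|>2r$, and no other path of $\mathcal F$ comes within $r$ of $u_i$ during $[-T,-T+k]$. The same holds for $v_i$ during $[T-k,T]$.
- A site is *open* for $\mathcal F$ if no path of $\mathcal F$ comes within $r$ of it during $[-k,k]$.

For a bridge with ends in $3B$, on one of the intervals $[-T,0]$, $[0,T]$, $[-T,T]$, put

$$
X=\int\sum_{x\in5B}q_s(x)\,[\,n_x(s)\,ds+dJ_x(s)\,].\tag{10}
$$

Here $n_x$ is the occupation by $\mathcal F$, $J_x$ counts jumps of $\mathcal F$ onto $x$, and times within $k$ of the ends of the interval are omitted. A collision needs a jump either of the bridge or of an obstacle. Thus $X$ bounds the probability that a first collision occurs in $5B$ during the retained times.

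We call $B$ *clear* of $\mathcal F$ if it is calm, if $X\le1/8$ for all these bridges, and if $\mathcal F$ visits at most $\ell^2$ sites of $3B$ during $[-k,k]$. Both clearness and isolation persist when paths are removed from $\mathcal F$.

Let $\nu_i$ be the path weight of atom $i$, restricted to admissible paths that avoid $\mathcal F$. Let $m_i$ be its total mass and $m_i(z)$ the mass of paths at $z$ at time zero.

**Lemma 4.** *Let $B$ be clear of $\mathcal F$, and let $i$ be a selected atom of $B$ isolated from $\mathcal F$. Then*

$$
m_i\ge\tfrac12p_{2T}(u_i,v_i),\qquad m_i(z)\ge c_\tau\ell^{-3}m_i\quad\text{for open }z\in3B .
$$

*Requiring also that $i$ avoid given admissible paths of other selected atoms reduces $m_i$ by a relative amount at most $\delta=o(1)$. The same holds for $m_i(z)$ if $z$ is open for these paths too.*

*Proof.* An admissible path moves at most a distance $r$ in time $k$. Isolation and openness therefore exclude collisions at the times omitted in (10). For small $\tau$, Lemma 3 and $X\le1/8$ give the bound on $m_i$. Applied to two bridges joined at $z$, they give $m_i(z)\ge\frac12p_T(u_i,z)p_T(z,v_i)$.

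At most $9^3K$ further admissible paths can enter $5B$. Each adds at most $C\sum_{m\ge1}(k+r)(mk)^{-3/2}\le Ck^{-1/4}$ to $X$. ∎

### Good blocks :-

Call the selected atoms whose paths are admissible *active*, and call all other $b$ paths *frozen*. Let $\mathfrak F$ be the information consisting of the $a$ paths, all labelled endpoints, the set of active atoms and the frozen paths. Given $\mathfrak F$, the active paths have law proportional to

$$
\prod_i\nu_i(d\omega_i)\;\mathbf 1[\text{no collisions}],\tag{11}
$$

where $\nu_i$ refers to the frozen family.

A block is *good* if it has at least $c_1M$ candidates, is clear of the frozen paths, and has at least $K/2$ active atoms isolated from them. We call these atoms *usable*. The constant $c_1$ is chosen below. Goodness and usability depend only on $\mathfrak F$.

**Lemma 5.** *Given $\epsilon_0>0$, the parameters can be chosen so that $\mathbb P(\text{all blocks of }A\text{ are bad})\le\epsilon_0^{|A|}$ for every $A$.*

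*Proof.* We list finitely many failures whose absence implies goodness. For each, we show that it occurs in all blocks of any set $A$ with probability at most $\epsilon_1^{|A|}$, where $\epsilon_1$ is as small as we wish. This suffices, since among bad blocks some one failure occurs in a fixed fraction. Steps 1 to 7 concern the family of all $b$ paths.

*1. Calmness.* A fraction $c\ell^{-6}$ of the blocks of $A$ have disjoint surrounding regions. If such a block is not calm, its region contains a defective cell, for which there are at most $C\ell^{11}$ choices. Apply (5) with $g$ large.

*2. Particle numbers.* Let $F=\sum f_xn_x$ with $|\nabla f|^2\le C\varphi/\ell^2$, and let $\langle\cdot\rangle_\alpha$ be the expectation in the normalized state $e^{\alpha F}\Psi$. The eigenvalue equation gives

$$
\langle H-E\rangle_\alpha=\sum_{\langle xy\rangle}[\cosh\alpha(f_x-f_y)-1]\,\langle b_x^\dagger b_y+\text{H.c.}\rangle_\alpha\le C\alpha^2\mu\langle N_\varphi\rangle_\alpha .
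$$

By (8), $\langle N_\varphi\rangle_\alpha\le CM|A|$ for $|\alpha|\le\alpha_0$, with $\alpha_0$ small. Take $f=\varphi$ and integrate $\partial_\alpha\log\langle e^{2\alpha F}\rangle=2\langle F\rangle_\alpha$. This gives

$$
\mathbb E\,e^{2\alpha_0N_\varphi}\le e^{CM|A|}.\tag{12}
$$

Next let $f$ be a sum of bumps of height one, equal to one on $B'$ and supported in $B$. For $\alpha_0$ small enough, (9) gives $\langle F\rangle_\alpha\ge cM|A|$, and so $\mathbb Ee^{-2\alpha_0F}\le e^{-cM|A|}$. For a suitable $c_1$, the probability that every block of $A$ holds fewer than $2c_1M$ atoms at time $-T$ is therefore at most $e^{-cM|A|}$.

*3. Escapes.* Let $f_B$ equal one on $B$ and zero outside $3B$, with slope at most $C/\ell$. For signs $\varepsilon_{iB}$, apply (3) on the labelled space to $\alpha\sum_{i,B}\varepsilon_{iB}[f_B(v_i)-f_B(u_i)]$. The tilt is antisymmetric, so the symmetrized hopping is multiplied by at most $1+C\alpha^2\varphi/\ell^2$. This majorant is symmetric in the labels. By Perron-Frobenius its top eigenvector may be taken symmetric, so (8) applies. For a small fixed $\alpha$, the exponential moment is at most $e^{C\tau M|A|}$.

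Averaging over the signs gives a factor $\cosh\alpha$ for each atom with $u_i\in B$ and $v_i\notin3B$. For small $\tau$, the probability of more than $c_1M$ escapes from every block is at most $e^{-cM|A|}$. Steps 2 and 3 provide $c_1M$ candidates.

*4. Jumps.* Let $I$ be one of the windows $[-T,-T+k]$, $[-k,k]$, $[T-k,T]$. Let $J_B$ count the $b$ jumps touching $5B$ during $I$. By (3), $\mathbb E\exp(\sum_BJ_B-C\int_IN_\varphi\,ds)\le1$. By Jensen's inequality, (12) also holds for the time average of $N_\varphi$ over $I$. Hence $J_B+\int_IN_{5B}\,ds\le CkM$, with joint failure probability at most $2e^{-M|A|}$.

A visited site is either occupied throughout $I$ or touched by a jump. So fewer than $\ell^2$ sites of $3B$ are visited. Also, at most $CkM/r=o(M)$ candidates make more than $r$ jumps in an end window.

*5. Close pairs.* Let $Q_x$ be the cube of radius $3r$ about $x$. Let $Y_B$ count the sites $x\in3B$ for which $N_{Q_x}\ge2$ at some time in a given end window. Then $Y_B$ is at most the time average of $\sum_x\mathbf 1[N_{Q_x}\ge2]$, plus the number of changes of these indicators.

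A hop that changes the indicator at $x$ lies on one of $Cr^2$ bonds, and it requires two atoms in the cube enlarged by one site. By (7), summing these hops and the indicators over $x$ gives an operator at most $Cr^8h_\varphi$. Thus (3) and (8) give $\mathbb E\exp(cr^{-8}\sum_BY_B)\le e^{Ck\mu M|A|}\le e^{|A|}$. The joint probability of $Y_B>\sqrt\ell$ is at most $\exp(-c\ell^{1/4}|A|)$.

Suppose a candidate makes at most $r$ jumps in the window and its endpoint is not counted in $Y_B$. Then it is alone in the cube about that endpoint throughout the window. So all but $o(M)$ candidates are isolated.

*6. Collisions.* Fix one bridge for each $B\in A$, and put $\tilde s=\max(k,\operatorname{dist}(s,\{-T,0,T\}))$. Lemma 3 gives $\|q_s\|_{3/2}\le C\tilde s^{-1/2}$. Apply (3) to $\theta\sum_BX_B$ with $\theta=c\sqrt k$, so that the jump tilts are bounded. By the second bound in (7),

$$
v_s+\tfrac12(T_s+T_s^\dagger)\le C\theta\tilde s^{-1/2}(h_\varphi+\mu N_\varphi).
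$$

The prefactor is small, so (8) gives $\lambda_s\le C\theta\tilde s^{-1/2}\mu M|A|$. Since $\ell\mu M\le C$, we obtain

$$
\mathbb E\,e^{\theta\sum X_B}\le e^{C\theta\sqrt\tau|A|}.
$$

For small $\tau$, the joint probability of $X_B>1/8$ is at most $e^{-c\sqrt k|A|}$. This outweighs the $C\ell^6$ choices per block of endpoints, interval and checkerboard.

*7. Selection.* Given the unlabelled paths, the selected atoms are a uniform sample of the candidates, independently in different blocks. If the preceding conditions hold in a block, the sample contains a nonisolated atom with probability $K\,o(1)$.

*8. Admissibility.* Let $S$ be a set of selected atoms, and condition on everything except their paths. Suppose their blocks are clear of the remaining paths and they are isolated from them. Inserting admissible paths one at a time, Lemma 4 bounds the normalizer below by $\prod_{i\in S}\frac14p_{2T}(u_i,v_i)$. The weight for all of $S$ to be inadmissible is at most $\prod_{i\in S}\delta_\tau p_{2T}(u_i,v_i)$.

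Take $\tau$ so small that $4\delta_\tau\le1/100$. The probability that the preceding conditions hold, and yet every block of $A$ has more than $K/2$ inadmissible selected atoms, is at most $(2^K100^{-K/2})^{|A|}=5^{-K|A|}$. ∎

### Routes :-

Index the blocks by the points of $\mathbb Z^3$ within distance $n_0=\lfloor L/4\ell\rfloor$ of the origin. Fix the end blocks $B_0=0$ and $B_*=(n,n_2,n_3)$, with $n_0/8\le n\le n_0/4$ and $|n_2|,|n_3|\le n$. A *route* is a self-avoiding nearest neighbour path of good blocks from $B_0$ to $B_*$. For two routes, let $\mathcal N$ count the blocks of either that lie within distance $5$ of the other.

**Lemma 6.** *There are absolute constants $\delta_1,\epsilon_0>0$ for which Lemma 5 implies the following. There is an event $\mathfrak E$ of probability at least $1/2$, determined by the set of good blocks. On $\mathfrak E$ one can draw a random route, using only that set and independent randomness, so that two independent draws satisfy $\mathbb E[\mathbf 1_{\mathfrak E}e^{\delta_1\mathcal N}]\le2$.*

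*Proof.* We begin with an unpredictable path of the type in Ref. [13]. For each interval $[m2^j,(m+4)2^j]\subset[0,n]$ with integers $j,m\ge0$, let $t_{jm}$ be the tent function of height $2$ on it. Put $f=\sum2^{3j/4}\zeta_{jm}t_{jm}$, where the $\zeta_{jm}$ are independent and uniform in $[-1,1]^2$. Then $f$ is uniformly Lipschitz, vanishes at $0$ and $n$, and is $O(n^{3/4})$. The *skeleton* joins the rounded points $(l,\ l(n_2,n_3)/n+f(l))$, $0\le l\le n$, by shortest lattice paths.

Let $l'<l$ and $D=\min(l-l',n-l)\ge3$. Some tent with $2^j\asymp D$ is at least $1$ at $l$ and vanishes on $[0,l']$. Let $f'$ be an independent copy of $f$, and put $\eta_l=e^{-c|f(l)-f'(l)|}$. The mean of $\eta_l$, given $f'$ and the values of $f$ up to $l'$, is then at most $C(1+D)^{-3/2}$. The sum of this bound over $l>l'$ is uniformly bounded. Expanding $\prod_l(1+2\delta'\eta_l)$ therefore gives

$$
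\mathbb E\exp\Big(\delta'\sum_l\eta_l\Big)\le2\quad\text{for small }\delta'.\tag{13}
$$

Join bad blocks into clusters, allowing diagonal contacts. Let $\mathfrak E$ be the event that neither end block is bad or enclosed by a cluster, and that no cluster has more than $n_0/4$ blocks. The Peierls count gives $\mathbb P(\mathfrak E)\ge1/2$ for small $\epsilon_0$ and large $L$.

We use Kesten's boundary theorem [14]: for a finite cluster in $\mathbb Z^3$, the sites that touch it (diagonals included) and can be joined to infinity outside it form a nearest neighbour connected set. For each cluster met in turn, replace the skeleton between its first entry and last exit by a path in this set. Erasing loops then gives a route.

Now link bad blocks at distance at most $7$ into components $\mathcal K$. By construction, $\mathcal N$ is at most $C$ times the sum of two quantities. The first is the number of blocks of one skeleton within $5$ of the other. The second is $\sum|\mathcal K|$ over the components within $6$ of both skeletons.

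Distinct components are disjoint. Expanding the product over them and using Lemma 5 gives

$$
\mathbb E\,e^{C\delta_1\sum|\mathcal K|}\le\exp\sum_{\mathcal K}(\epsilon_0e^{C\delta_1})^{|\mathcal K|},
$$

where the right side sums over all linked sets near both skeletons. There are at most $C^m$ such sets of size $m$ near a given block. A set near the $l$th point of one skeleton and near the other skeleton has $m\ge c|f(l)-f'(l)|-C$, by the Lipschitz bound. So for fixed skeletons the mean of $\mathbf 1_{\mathfrak E}e^{\delta_1\mathcal N}$ is at most $\exp[C(\delta_1+\sqrt{\epsilon_0})\sum_l\eta_l]$. Apply (13). ∎

### Condensation :-

Given $\mathfrak F$ in $\mathfrak E$, draw a route $B_0,B_1,\dots,B_p=B_*$. For $1\le j\le p$, choose a usable atom $i_j$ of $B_j$ uniformly. These atoms form the *chain* $\gamma$. Sample the other active paths from their marginal under (11).

Let $S_j$ consist of the sites of $B_j$ that are farther than $2r$ from its complement and are open for all paths outside the chain. Clearness and admissibility give $|S_j|\ge(1-\delta)\ell^3$, with $\delta=o(1)$. Choose $z_j\in S_j$ uniformly and independently for $0\le j\le p$.

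We complete the paths in two ways, each time using the conditional law (11). In the *left* version, atom $i_j$ is at $z_{j-1}$ at time zero. In the *right* version, it is at $z_j$. The time zero configurations are $\eta+x$ and $\eta+y$ respectively, where $x=z_0$, $y=z_p$, and $\eta$ is *the same* configuration of all other atoms of both species.

Consider either version. Write $z_i$ for the time zero position of $i\in\gamma$ and $S_i$ for its target set. The density of this version relative to (11) is

$$
D_\gamma=\frac{Z_\gamma}{Z_\gamma(z)}\prod_{i\in\gamma}\frac{\mathbf 1[z_i\in S_i]}{|S_i|}.
$$

Here $Z_\gamma$ is the integral of (11) over the chain paths with all other paths fixed. In $Z_\gamma(z)$ the time zero positions are pinned as well. Let $\bar D$ be $\mathbf 1_{\mathfrak E}$ times the average of $D_\gamma$ over routes and chains.

**Lemma 7.** $\mathbb E\bar D^2\le2$.

*Proof.* Take two chains $\gamma,\gamma'$ and fix all paths outside them. Let $O$ be the set of their atoms whose blocks are within $5$ of the other route. Put $\gamma_1=\gamma\setminus O$ and $\gamma_2=\gamma'\setminus O$. Paths of $\gamma'$ can neither meet those of $\gamma_1$ nor affect their target sets, and likewise for $\gamma$ and $\gamma_2$. Define $Z_{\gamma_1}$ and $D_{\gamma_1}$ using only the fixed paths as obstacles, and similarly for $\gamma_2$.

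Dropping constraints gives the first inequality below. Inserting the atoms of $O$ one at a time by Lemma 4 gives the other two:

$$
Z_\gamma\le Z_{\gamma_1}\prod_{i\in\gamma\cap O}m_i,\qquad Z_\gamma(z)\ge Z_{\gamma_1}(z)\prod_{i\in\gamma\cap O}(1-\delta)m_i(z_i),
$$

$$
Z_{\gamma\cup\gamma'}\ge Z_{\gamma_1}Z_{\gamma_2}\prod_{i\in O}(1-\delta)m_i .
$$

In the pinned bound, each $z_i\in S_i$ is open for paths outside $\gamma$ by definition. It is open for the rest of $\gamma$ because distinct targets are more than $4r$ apart. It follows that

$$
D_\gamma\le D_{\gamma_1}\prod_{i\in\gamma\cap O}f_i(z_i),\qquad f_i(z)=\frac{m_i\,\mathbf 1[z\in S_i^0]}{(1-\delta)^2\ell^3m_i(z)},
$$

where $S_i^0\supset S_i$ is defined using the frozen paths alone. We have $\int f_i\,d\nu_i\le(1-\delta)^{-2}m_i$, and $f_i\le C_\tau$ by Lemma 4.

Integrate $D_\gamma D_{\gamma'}$ against (11), dropping the collision constraints that involve $O$ from the numerator. The integrals over $\gamma_1$ and $\gamma_2$ give exactly $Z_{\gamma_1}Z_{\gamma_2}$, which cancels against the normalizer. Hence

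$$
\mathbb E[D_\gamma D_{\gamma'}\mid\mathfrak F]\le(1-\delta)^{-3|O|}\,C_\tau^{|\gamma\cap\gamma'|}.
$$

In a block common to both routes, the chains share their atom with probability at most $2/K$, independently over blocks. The average over chains is thus at most $[(1-\delta)^{-3}(1+2C_\tau/K)]^{\mathcal N}$. This is at most $e^{\delta_1\mathcal N}$ when $K$, and then $\ell$, is large. Lemma 6 finishes the proof. ∎

*End of the proof of Theorem 2.* Let $\pi(\eta,x,y)$ be the joint law constructed above. Its total mass is $\mathbb P(\mathfrak E)\ge1/2$.

Let $\mathcal E_x$ be the event that the atom at $x$ at time zero is a selected atom of a block that is within distance $1$ of $B_0$ and has at least $c_1M$ candidates. Given the unlabelled paths, this event has probability at most $K/c_1M$. Also $\sum_x\mathbf 1_{\mathcal E_x}\le27K$.

For the left version, put $F(\xi,x)=\mathbb E[\bar D\,\mathbf 1_{\mathcal E_x}\mid\xi]$, where $\xi$ is the time zero configuration. The Cauchy-Schwarz inequality and Lemma 7 give

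$$
\sum_{\xi,x}\Psi(\xi)^2F(\xi,x)^2\le C/M,\tag{14}
$$

where the constants now include the fixed $K$. In the left version $\mathcal E_{z_0}$ always occurs, so $\sum_y\pi(\eta,x,y)\le F(\eta+x,x)\Psi(\eta+x)^2$. Given all the other choices, $y$ is uniform on at least $\ell^3/2$ sites. Therefore

$$
\pi(\eta,x,y)\le2\ell^{-3}F(\eta+x,x)\,\Psi(\eta+x)^2 .
$$

By (14), the set where $F(\eta+x,x)>\lambda/M$ has $\pi$ mass at most $C/\lambda$. The right version gives the same statements with $x$ and $y$ exchanged.

For a large fixed $\lambda$, a mass of at least $1/4$ lies outside both exceptional sets. On this remainder, take the geometric mean of the two bounds on $\pi$ and sum:

$$
\frac14\le\frac{2\lambda}{M\ell^3}\sum_{x\in B_0,\,y\in B_*}\sum_\eta\Psi(\eta+x)\Psi(\eta+y)=\frac{2\lambda}{\mu\ell^6}\sum_{x\in B_0,\,y\in B_*}\langle b_x^\dagger b_y\rangle .
$$

This holds for at least $c|\Lambda|/\ell^3$ end blocks $B_*$, and every $\langle b_x^\dagger b_y\rangle$ is nonnegative. Translation invariance then gives $\rho_0\ge c\mu\ge c\rho$. ∎

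Physically, each block holds many $b$ atoms that can be displaced by a whole block. A row of such displacements carries one atom across the system. In three dimensions there are so many possible rows that the resulting configuration hardly reveals that any was used. This is phase coherence, and it coexists with the modulation that the crystal imposes.

The contrast in Theorem 2 contains no adjustable parameter, and it could be measured by site resolved imaging. Our threshold $g_0$, however, is far too large to serve as an experimental estimate.

## Conclusion :-

We have proved that a mobile crystal of normal bosons induces CDW order in a hardcore species in every dimension. On the cubic lattice the dilute hardcore species is a supersolid with true off-diagonal long range order. This holds for every interspecies repulsion, provided that $U^a$ and $V^a$ are large enough, and it needs neither half filling of the hardcore species nor unequal hopping amplitudes.

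The results are for ground states at fixed chemical potentials. We have not proved superfluidity in one or two dimensions, nor reached the moderate couplings $U^a=U^{ab}=6t$ simulated in Ref. [4]. The phases established at large $g$ are listed in Table I.

**Table I.** Orders proved in the ground state.

| Lattice | $b$ density | Normal species | Hardcore species |
|---|---|---|---|
| any $d\ge1$ | bounded away from $0$ and $1$ | CDW | induced CDW |
| $d=3$ | small | CDW | SS, with $\rho_0\ge c\rho$ |
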